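\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title{On the periodicity of signs for theta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

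\begin{abstract}
We show that the signs of the coefficients of a modular infinite product of
exponential growth need not be eventually periodic. Among the real powers of
Ramanujan's cubic continued fraction, periodicity fails for the exponent $3/2$
and for no other. For weakly holomorphic forms on congruence subgroups we give
a necessary and sufficient condition for periodicity away from the progressions
of polynomial growth, and we exhibit a theta quotient of weight $1/2$ which
violates it. Apart from such progressions, this answers a question of Banerjee,
Bringmann, Heim, and Kane.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

In 1978 Richmond and Szekeres \cite{RS} discovered that the signs of the Taylor
coefficients of the Rogers--Ramanujan continued fraction are eventually periodic
modulo $5$. Similar patterns have since been found for many eta quotients and
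theta quotients, and for their real powers.

Here we show that such a pattern does not always exist. We describe two
mechanisms that destroy it, and we determine when it is present for modular forms
on congruence subgroups.

Put $e(z)=e^{2\pi iz}$, and $q=e(\tau)$ for $\tau$ in the upper half plane $\H$.
Let
\begin{equation}
\label{eq:f}
f(\tau)=\sum_{n\gg-\infty}\alpha(n)q^{n+\kappa}
\end{equation}
be a weakly holomorphic modular form with real coefficients. We say that $f$ has
{\em eventually periodic signs\/} if $\sgn\alpha(n)\in\{-1,0,1\}$ is periodic for
large $n$. Banerjee, Bringmann, Heim, and Kane ask in
\cite[Section~6, Question~3]{BBHK} under which conditions a modular theta quotient
has this property.

The known results concern particular products or families. Some are proved by
$q$-series dissections, see e.g.~\cite{An}, \cite{HR}, \cite{JYZ}. Others use the
circle method, see \cite{Ch}, \cite{BHHK}, \cite{BBHK}. Schlosser and Zhou
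\cite{SZ} began the study of {\em real\/} powers of modular products and
conjectured a number of periodic sign patterns for them. The circle method gives
an asymptotic expansion of $\alpha(n)$ in which the term of size
$e^{4\pi\varrho\sqrt n}$ is multiplied by a periodic function $A_\varrho(n)$, a
combination of Kloosterman sums. This settles the matter if the leading function
has no zeros. Otherwise one has to pass to the next term, and there is no evident
reason why this process should end. Our first result shows that it may not.

Ramanujan's cubic continued fraction is equal to $q^{1/3}P(q)$, where
\[
P(q)=\prod_{n\geq 0}\frac{(1-q^{6n+1})(1-q^{6n+5})}{(1-q^{6n+3})^2}.
\]
The signs of $P$ and $P^{-1}$ were determined by Hirschhorn and Roselin \cite{HR}.

\begin{theorem}
\label{thm:cubic}
Let $\delta\in\R$. Then $P(q)^\delta$ has eventually periodic signs if and only if
$\delta\neq 3/2$.
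\end{theorem}

The exceptional power belongs to a continuous family. Put
\[
E(q)=\prod_{n\geq 1}\frac{(1-q^n)^4(1-q^{2n})^4}{(1-q^{3n})^4(1-q^{6n})^4}.
\]

\begin{theorem}
\label{thm:family}
The following holds for $s=0$ and for all but countably many $s\in[0,1/2]$. For
every positive integer $M$, the coefficients of $P(q)^{3/2}E(q)^s$ with index
$n\equiv-1\pmod M$ are positive on a set of positive lower density, and negative
on a set of positive lower density.
\end{theorem}

Theta quotients with integral exponents and rational parameters are modular forms
for congruence subgroups. After replacing $q$ by a power of $q$, they are forms for
some $\Gamma_1(N)$. For these we have a general criterion. Every $A_\varrho$ extends
to a locally constant function on the profinite completion $\hat\Z$ of $\Z$. We let
$\calZ(f)\subset\hat\Z$ be the set of their common zeros. We call a residue class
{\em holomorphic\/} if $\alpha(n)$ has at most polynomial growth on it.

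\begin{theorem}
\label{thm:crit}
Let $f$ be a weakly holomorphic modular form of weight $k\in\frac12\Z$ for
$\Gamma_1(N)$ with real coefficients. The following are equivalent.
\begin{enumerate}
\item[(i)] There is an $M$ such that $\sgn\alpha(n)$ is eventually constant on
every residue class modulo $M$ which is not holomorphic.
\item[(ii)] There are $M$ and $\eps>0$ such that $|\alpha(n)|\geq e^{\eps\sqrt n}$
for all large $n$ in every residue class modulo $M$ which is not holomorphic.
\item[(iii)] The set $\calZ(f)$ is open.
\end{enumerate}
\end{theorem}

If $k\leq0$, then (i) says exactly that $f$ has eventually periodic signs. If $k>0$,
the coefficients on a holomorphic class are those of a holomorphic modular form.
We make no claim about their signs.

Theorem \ref{thm:local} analyzes (iii) in terms of a finite set of bad primes. It
shows that (iii) can only fail if the weight is not an integer and some coefficient
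is irrational. In that case it does fail, already for simple theta quotients.

\begin{theorem}
\label{thm:sqrt2}
The theta quotient
\[
\sum_{r\in\Z}q^{r^2}\cdot\prod_{n\geq1}
\frac{1-\sqrt2\,q^n+q^{2n}}{1+\sqrt2\,q^n+q^{2n}}
\]
of weight $1/2$ does not have eventually periodic signs.
\end{theorem}

We briefly describe the proofs. For Theorem \ref{thm:family} we use that the
Atkin--Lehner involution $W_2$ of $X_0(6)$, composed with complex conjugation,
pairs off the terms of every Kloosterman sum. At $n=-1$ the paired terms cancel.
So all $A_\varrho$ vanish at this one negative index, and this affects the
coefficients at all $n$ close to $-1$ in $\hat\Z$. On the other hand, the
$2$-adic denominators of $P^{3/2}$ prevent the $A_\varrho$ from vanishing
simultaneously on a whole residue class.

For congruence subgroups we write $A_\varrho$ as the product of an integral at the
bad primes and a classical Kloosterman or Sali\'e sum. The vanishing of the first
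factor is preserved by the squares of units close to $1$. A similar invariance is
known from Radu's work on partition congruences \cite{Ra}. We isolate this factor
by means of auxiliary primes in prescribed residue classes, a device which is used
for theta lifts in \cite[Section~6]{Br}. The zeros of Sali\'e sums are responsible
for Theorem \ref{thm:sqrt2}.

Section \ref{sect:2} recalls the asymptotic expansion and relates $\calZ(f)$ to
signs. The local theory is developed in Section \ref{sect:3}, and it is applied to
Theorems \ref{thm:crit} and \ref{thm:sqrt2} in Section \ref{sect:4}. Section
\ref{sect:5}, which only depends on Section \ref{sect:2}, contains the proofs of
Theorems \ref{thm:cubic} and \ref{thm:family}.

\section{Preliminaries}
\label{sect:2}

Let $k\in\R$. We write $\mathcal W_k$ for the complex span of all weakly holomorphic
modular forms of weight $k$ with unitary multiplier systems on subgroups of finite
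index of $\SL_2(\Z)$. This space is stable under rational translations of $\tau$.

For $f\in\mathcal W_k$ and $\gamma=\mat abcd\in\SL_2(\Z)$ with $c>0$ we define
$f_\gamma$ by
\[
f(\tau)=(-i(c\tau+d))^{-k}f_\gamma(\gamma\tau),
\]
using the principal branch. For a single modular form there are only finitely many
$f_\gamma$ up to factors of modulus $1$. Hence there is a finite set
$\calM\subset\R_{>0}$ such that
\begin{equation}
\label{eq:pp}
f_\gamma(z)=\sum_{m\in\calM}\beta(\gamma,m)e(-mz)+O(1),\qquad \Im(z)\geq 1/2,
\end{equation}
where $\beta(\gamma,m)$ and the implied constant are bounded independently of
$\gamma$. We take $\calM$ minimal and call its elements the {\em pole exponents\/}
of $f$.

\subsection{The asymptotic expansion}

From now on we assume that $f$ has an expansion \eqref{eq:f} with $\kappa\in\R$,
and we put $\nu=n+\kappa$. We define
\begin{align}
\label{eq:K}
K_m(n,c)&=\sum_{d\in(\Z/c\Z)^\times}\beta(\gamma,m)\,e\Big(\frac{\nu d-ma}{c}\Big),\\
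\label{eq:A}
A_\varrho(n)&=\sum_{\substack{m\in\calM,\;c\geq1\\ \sqrt m/c=\varrho}}c^{-k}K_m(n,c).
\end{align}
The summand in \eqref{eq:K} does not change if $\gamma$ is multiplied by
$\mat1101$ on either side. As a function of $n$, the sum $K_m(n,c)$ is a linear
combination of characters of $\Z$ of exact order $c$. For each $\eps>0$ only
finitely many $A_\varrho$ with $\varrho\geq\eps$ are non-zero.

The following result is a weak form of the formulas of Rademacher and Zuckerman
\cite{RZ}, \cite{Zu}. Since we need it in all weights, we include the proof.

\begin{proposition}
\label{prop:asy}
For every $\eps>0$ we have
\[
\alpha(n)=2\pi\sum_{\varrho\geq\eps}A_\varrho(n)
\Big(\frac{\sqrt\nu}{\varrho}\Big)^{k-1}I_{k-1}(4\pi\varrho\sqrt\nu)
+O\big(e^{4\pi\eps\sqrt n}\big),\qquad n\to\infty,
\]
where $I_{k-1}$ is the modified Bessel function.
\end{proposition}

\begin{proof}
Let $m^*>0$ be an upper bound for $\calM$, and fix $C\geq2\sqrt{m^*}/\eps$. With
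$w=\tau+d/c$ we have $\gamma\tau=a/c-1/(c^2w)$. So the sum in \eqref{eq:pp}
contributes to $f$ the function
\begin{equation}
\label{eq:polar}
\Pi_{c,d}(\tau)=(-iw)^{-k}\sum_{m\in\calM}c^{-k}\beta(\gamma,m)\,
e\Big(-\frac{ma}{c}\Big)e\Big(\frac{m}{c^2w}\Big).
\end{equation}
Let $\tau=x+iy$ with $y<1/8$, and choose $\gamma$ with $c>0$ such that $\gamma\tau$
lies in the standard fundamental domain. Then $y\leq|c\tau+d|<1/2$, and
$f-\Pi_{c,d}\ll y^{-|k|}$. Moreover, $\Im(\gamma\tau)\leq 1/(c^2y)$, while
$\Im(\gamma'\tau)\leq2$ for every $\gamma'$ whose bottom row is not $\pm(c,d)$.
Therefore
\begin{equation}
\label{eq:approx}
f(\tau)=\sum_{c\leq C}\;\sum_{\substack{(d,c)=1\\ -1/2\leq x+d/c<1/2}}\Pi_{c,d}(\tau)
+O\big(y^{-|k|}e^{2\pi m^*/(C^2y)}\big).
\end{equation}
We take $y=\eps/(2\sqrt n)$, multiply by $e(-\nu\tau)$, and integrate over
$0\leq x\leq1$. The error term gives $O(n^{|k|}e^{2\pi\eps\sqrt n})$, and the sum
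gives
\[
\sum_{c\leq C}\sum_{m\in\calM}c^{-k}K_m(n,c)
\int_{-1/2+iy}^{1/2+iy}(-iw)^{-k}e\Big(\frac{m}{c^2w}-\nu w\Big)\,dw.
\]
Adding the vertical half lines below the two end points changes the integral by
$O(e^{2\pi\nu y})$. By Hankel's formula the completed integral is
$2\pi(\sqrt\nu/\varrho)^{k-1}I_{k-1}(4\pi\varrho\sqrt\nu)$ with
$\varrho=\sqrt m/c$. All terms with $\varrho\geq\eps$ have $c\leq C$, and the
finitely many others are absorbed by the error term.
\end{proof}

Recall that $I_{k-1}(z)\sim e^z/\sqrt{2\pi z}$ as $z\to\infty$. Let $U$ be a residue
class on which $A_\varrho$ is a non-zero constant, and on which all $A_{\varrho'}$
with $\varrho'>\varrho$ vanish. Then there is a constant $C_\varrho>0$ such that
\begin{equation}
\label{eq:lead}
\alpha(n)\sim C_\varrho\,A_\varrho(n)\,n^{k/2-3/4}e^{4\pi\varrho\sqrt n},
\qquad n\in U.
\end{equation}
Taking imaginary parts in Proposition \ref{prop:asy}, we see in the same way that
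all $A_\varrho$ are real if all $\alpha(n)$ are real.

\subsection{The set of common zeros}

We identify a residue class with its closure in $\hat\Z$, and we consider the
closed set
\[
\calZ(f)=\{x\in\hat\Z:\;\text{$A_\varrho(x)=0$ for all $\varrho>0$}\}.
\]

\begin{lemma}
\label{lem:hol}
A residue class $U$ is holomorphic if and only if $U\subset\calZ(f)$. If $f$ is a
modular form of weight $k\in\frac12\Z_{\leq0}$ with a multiplier system of finite
order, this implies that $\alpha(n)=0$ for all large $n\in U$.
\end{lemma}

\begin{proof}
If $U\not\subset\calZ(f)$, then \eqref{eq:lead} holds on a subclass of $U$. Now let
$U\subset\calZ(f)$. The function $f_U=\sum_{n\in U}\alpha(n)q^{n+\kappa}$ is a
linear combination of rational translates of $f$, so it lies in $\mathcal W_k$. By
Proposition \ref{prop:asy} we have $f_U(x+iy)\ll e^{\eps/y}$ as $y\to0$ for every
$\eps>0$. Taking $x=-d/c$, we find that $f_U$ has no pole exponents. Then
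\eqref{eq:approx} holds for $f_U$ with an empty sum and with $m^*=0$, which gives
polynomial growth.

Under the additional hypothesis, the multiplier systems of the translates agree on
a subgroup of finite index. Thus $f_U$ is a holomorphic modular form of weight
$k\leq0$, and hence constant.
\end{proof}

\begin{lemma}
\label{lem:open}
Assume that $f$ has real coefficients. If $\calZ(f)$ is open, then the statements
{\rm(i)} and {\rm(ii)} of Theorem \ref{thm:crit} hold for $f$. Conversely, {\rm(ii)}
implies that $\calZ(f)$ is open. If $\calZ(f)$ is empty, then $f$ has eventually
periodic signs.
\end{lemma}

\begin{proof}
If $\calZ(f)$ is open, its complement is compact. So there is an $\eps>0$ such that
$\calZ(f)$ is the set of common zeros of the $A_\varrho$ with $\varrho\geq\eps$. Let
$M$ be a common period of these functions. A class modulo $M$ either lies in
$\calZ(f)$ or satisfies \eqref{eq:lead}. This gives the first and the last assertion.

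Now assume (ii), and let $x\in\calZ(f)$. For every $\eps>0$, Proposition
\ref{prop:asy} shows that $\alpha(n)\ll e^{\eps\sqrt n}$ on some residue class
containing $x$. Hence the class of $x$ modulo $M$ is holomorphic, and it lies in
$\calZ(f)$ by Lemma \ref{lem:hol}.
\end{proof}

\begin{lemma}
\label{lem:both}
Assume that $f$ has real coefficients and a single pole exponent. Let $U$ be a
residue class which meets $\calZ(f)$ but is not contained in it. Then $\alpha(n)$ is
eventually positive on one subclass of $U$, and eventually negative on another.
\end{lemma}

\begin{proof}
Let $M$ be the modulus of $U$, and let $\varrho$ be maximal such that $A_\varrho$
does not vanish identically on $U$. We have $A_\varrho=c^{-k}K_m(\cdot,c)$ for a
single $c$. If $c$ divided $M$, then $A_\varrho$ would be constant on $U$, hence
zero. So $c\nmid M$, and every character of order $c$ has mean value zero on $U$.
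Consequently, the real function $A_\varrho$ takes both signs on $U$, and we may
apply \eqref{eq:lead}.
\end{proof}

\section{Local theory for congruence subgroups}
\label{sect:3}

In this section and the next, $f$ is a weakly holomorphic modular form of weight
$k\in\frac12\Z$ for $\Gamma_1(N)$. We may assume that $4\mid N$, and we take
$\kappa=0$. Since $\theta=\sum_{r\in\Z}q^{r^2}$ has no zeros in $\H$, we can write
$f=g\theta^j$, where $j\in\{0,1\}$ and $g$ is weakly holomorphic of integral weight
$\ell=k-j/2$ for $\Gamma_1(N)$. For $\gamma\in\SL_2(\Z)$ put
\[
g\mid_\ell\gamma^{-1}=\sum_{\mu\in\frac1N\Z}h(\gamma,\mu)q^{-\mu}.
\]
The coefficient $h(\gamma,\mu)$ only depends on $\gamma$ modulo $N$.

Let $\sigma$ be an automorphism of $\C$, and let $\lambda\in\hat\Z^\times$ describe
its action on the roots of unity. We let $\sigma$ act on Fourier expansions through
their coefficients. Then $g^\sigma$ is again a form of weight $\ell$ for
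$\Gamma_1(N)$, and its coefficients $h^\sigma(\gamma,\mu)$ satisfy
\begin{equation}
\label{eq:galois}
\sigma\Big(h\big(\mat abcd,\mu\big)\Big)
=h^\sigma\Big(\mat a{\lambda b}{c/\lambda}d,\mu\Big).
\end{equation}
For holomorphic forms this is the standard description of the Galois action on
expansions at cusps, see \cite[Chapter~6]{Sh} and \cite{BN}. The general case follows
on multiplying by a power of the discriminant function. In the same way, the
existence of a basis of cusp forms with rational coefficients
\cite[Theorem~3.52]{Sh} shows that the coefficients of $g$ lie in a finitely
generated subfield of $\C$.

\subsection{Factorization}

Let $\calP$ be the finite set of pairs $(\mu,s)\in\frac1N\Z\times\Z$, with $s=0$ if
$j=0$, such that $h(\cdot,\mu)\neq0$ and
\[
m:=\mu-s^2/4>0.
\]
For such a pair we put $Q=Q(a,d,r)=-\mu a+j(sr-dr^2)$. Poisson summation gives
\[
\theta\Big(-\frac dc+w\Big)=(-2iw)^{-1/2}\sum_{s\in\Z}\frac1c\sum_{r\;(c)}
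e\Big(\frac{sr-dr^2}{c}\Big)e\Big(-\frac{s^2}{4c^2w}\Big).
\]
We multiply the $j$-th power of this by
$g(\tau)=(cw)^{-\ell}\sum_\mu h(\gamma,\mu)e(-\mu\gamma\tau)$ and compare with
\eqref{eq:polar}. With $C_0=i^{-\ell}2^{-j/2}$ we obtain
\begin{equation}
\label{eq:Aexp}
A_\varrho(n)=C_0\sum_{\substack{(\mu,s)\in\calP,\;c\geq1\\ m=\varrho^2c^2}}
c^{-\ell-1}\sum_{d\in(\Z/c\Z)^\times}\;\sum_{r\;(c)}
h(\gamma,\mu)\,e\Big(\frac{nd+Q}{c}\Big).
\end{equation}

Let $S$ be any finite set of primes such that $N$ and all the numbers $m$ are
$S$-units. We put $\Z_S=\prod_{p\in S}\Z_p$ and $\Q_S=\prod_{p\in S}\Q_p$. Let $\psi$
be the character of $\Q_S/\Z_S$ which agrees with $e(\cdot)$ on rational numbers
whose denominator is an $S$-unit. The letter $\rho$ will always denote a positive
real number whose square is an $S$-unit. Every $\varrho$ that occurs in
\eqref{eq:Aexp} is uniquely of the form $\rho/c_1$ with a positive integer $c_1$
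prime to $S$.

For $x\in\Z_S$ and $c\in\Z_S\cap\Q_S^\times$ we define
\[
T_{\mu,s}(x,c)=\int\limits_{\substack{(a,d,r)\in\Z_S^3\\ ad\equiv1\;(c)}}
h\Big(\mat a{(ad-1)/c}cd,\mu\Big)\,\psi\Big(\frac{xd+Q}{c}\Big),
\]
where the integral is taken with respect to the Haar measure of total mass $1$ on
$\Z_S^3$. For $u\in\Z_S^\times$ we put
\[
B_\rho(x,u)=\sum_{\substack{(\mu,s)\in\calP,\;c_0\geq1\\ m=\rho^2c_0^2}}
c_0^{2-\ell}\,T_{\mu,s}(x,c_0u).
\]
This is a locally constant function of $x$ and $u$. We also view it as a function of
$x\in\hat\Z$. Finally, we let
\[
\Lambda_\rho(x,c_1)=\frac1{c_1}\sum_{d\in(\Z/c_1\Z)^\times}\;\sum_{r\;(c_1)}
e\Big(\frac{\rho^2(x-jr^2)d-d^{-1}}{c_1}\Big),
\]
where the numerator is computed in $\Z/c_1\Z$.

\begin{proposition}
\label{prop:fact}
For $x\in\hat\Z$ we have
\[
A_{\rho/c_1}(x)=C_0\,c_1^{-\ell}\,B_\rho(x,c_1)\,\Lambda_\rho(x,c_1).
\]
\end{proposition}

\begin{proof}
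The moduli in \eqref{eq:Aexp} are $c=c_0c_1$ with $m=\rho^2c_0^2$. The summand only
depends on $d$ and $r$ modulo $c$. Hence the double sum over $d$ and $r$ is $c^3$
times the integral of the summand over all $(a,d,r)\in\hat\Z^3$ with
$ad\equiv1\pmod c$. This integral is the product of $T_{\mu,s}(x,c)$ and of the
contribution
\[
c_1^{-3}\sum_{d\in(\Z/c_1\Z)^\times}\;\sum_{r\;(c_1)}
e\Big(\frac{c_0^{-1}\big(xd-\mu d^{-1}+j(sr-dr^2)\big)}{c_1}\Big)
\]
of the primes outside $S$. Completing the square in $r$ turns the numerator into
$c_0^{-1}((x-jr^2)d-md^{-1})$. After the substitution $d\mapsto\rho^2c_0d$ the whole
expression becomes $c_1^{-2}\Lambda_\rho(x,c_1)$. It is independent of $(\mu,s)$ and
$c_0$, which proves the formula.
\end{proof}

\begin{lemma}
\label{lem:lambda}
The function $\Lambda_\rho(x,c_1)$ only depends on $x$ modulo $c_1$, and
$\Lambda_\rho(x,1)=1$. For $c_1>1$ it has the following properties.
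\begin{enumerate}
\item[(i)] It has mean value zero in $x$, and it does not vanish identically.
\item[(ii)] If $j=0$ and $c_1$ is a prime, it has no zeros.
\item[(iii)] If $j=1$, it vanishes whenever $-\rho^2x$ is a unit but not a square
modulo $c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum over $r$ is equal to $c_1$ if $j=0$. If $j=1$, it is a Gauss sum to an odd
modulus, hence a non-zero constant times the Jacobi symbol $(\frac d{c_1})$. So
$\Lambda_\rho(\cdot,c_1)$ is a linear combination of distinct non-trivial characters
with non-zero coefficients, which gives (i).

In (ii) we have a sum of $c_1-1$ roots of unity of order dividing $c_1$. It is
congruent to $-1$ modulo $1-e(1/c_1)$.

In (iii) we have a multiple of a Sali\'e sum. By Sali\'e's formula
\cite[Lemma~12.4]{IK} it is a multiple of $\sum e(2y/c_1)$, where $y$ runs through the
solutions of $y^2\equiv-\rho^2x\pmod{c_1}$. This sum is empty.
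\end{proof}

\subsection{Symmetries at the bad primes}

We write $B_\rho^\sigma$ for the function attached to $f^\sigma=g^\sigma\theta^j$.

\begin{lemma}
\label{lem:sym}
\begin{enumerate}
\item[(i)] For $\sigma$ and $\lambda$ as above we have
$\sigma(B_\rho(x,u))=B^\sigma_\rho(x,u/\lambda)$.
\item[(ii)] For $v\in\Z_S^\times$ with $v\equiv1\pmod N$ we have
$B_\rho(xv^2,u)=B_\rho(x,u/v)$.
\item[(iii)] There is an integer $R$, independent of $\rho$ and $u$, such that for
every $p\in S$ the value $B_\rho(x,u)$ does not change when the component $x_p$
varies in $p^{2R}\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove the corresponding statements for $T=T_{\mu,s}$. The integral is
a finite sum with rational weights, so (i) follows from \eqref{eq:galois}.

The substitution
\begin{equation}
\label{eq:subst}
(a,d,r)\longmapsto(av,\,d/v,\,rv)
\end{equation}
preserves the domain and the measure, and it multiplies $Q$ by $v$. Neither this
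substitution nor the replacement of $c$ by $c/v$ changes the matrix in the integrand
modulo $N$. This gives (ii).

For (iii) we choose $R$ larger than $\ord_p(N)$ and $\ord_p(4m)$ for all $p\in S$ and
all pairs in $\calP$. The claim is clear if $\ord_p(c)\leq2R$. So assume that
$H:=\ord_p(c)-R>R$ and $x_p\in p^{2R}\Z_p$. We show that $T(x,c)=0$. All
substitutions and congruences below refer to the component at $p$.

For $v\in1+p^H\Z_p$, the substitution \eqref{eq:subst} multiplies the integrand by
$\psi((v-1)Q/c)$. By averaging over $v$, we may restrict the integral to the set
where $Q\in p^R\Z_p$. If $j=0$, this set is empty, since $Q=-ma$ and $a$ is a unit.

If $j=1$, the set is stable under $r\mapsto r+y$ for $y\in p^H\Z_p$. As
$2H>\ord_p(c)$, this translation multiplies the integrand by $\psi(y(s-2dr)/c)$. So
we may also require that $s-2dr\in p^R\Z_p$. But
\[
4dQ+(s-2dr)^2=-4m-4\mu(ad-1),
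\]
and $\mu(ad-1)\in p^R\Z_p$. Since $4m\notin p^R\Z_p$, the remaining set is empty.
\end{proof}

The point of the next result is that one neighborhood works for all $\rho$.

\begin{proposition}
\label{prop:unif}
Every $x\in\Z_S$ has an open neighborhood $U_x\subset\Z_S$ such that for all $\rho$,
all $u\in\Z_S^\times$, and all $x'\in U_x$ we have
\[
B_\rho(x,u)=0\quad\Longrightarrow\quad B_\rho(x',u)=0.
\]
\end{proposition}

\begin{proof}
Let $F$ be a finitely generated field containing the coefficients of $g$. The
algebraic numbers in $F$ form a number field. Hence there is a multiple $N'$ of $N$
such that every $\lambda\in\hat\Z^\times$ with $\lambda\equiv1\pmod{N'}$ comes from
an automorphism of $\C$ over $F$. Let $V=\prod_{p\in S}V_p$ be the group of
$v\in\Z_S^\times$ with $v\equiv1\pmod{N'}$. By Lemma \ref{lem:sym}, for each $v\in V$
there is a $\sigma$ with
\[
B_\rho(xv^2,u)=B_\rho(x,u/v)=\sigma(B_\rho(x,u)).
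\]
The group $V_p^2$ of squares is open in $\Z_p^\times$. So we may define $U_x$ by the
conditions $x'_p\in x_pV_p^2$ if $x_p\neq0$, and $x'_p\in p^{2R}\Z_p$ if $x_p=0$.
\end{proof}

\section{The criterion for periodicity}
\label{sect:4}

We keep the notation of Section \ref{sect:3}.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By Lemma \ref{lem:open} it remains to show that (i) implies (iii). Let $M$ be as in
(i), and choose $S$ so that it contains the primes dividing $M$. Let $x\in\calZ(f)$.
Then $B_\rho(x,1)=0$ for all $\rho$. By Proposition \ref{prop:unif} there is a residue
class $U$ with $x\in U\subset x+M\hat\Z$, whose modulus is an $S$-unit, and on which
all $A_\rho$ vanish.

Suppose that $U\not\subset\calZ(f)$, and let $\rho/c_1$ be maximal such that
$A_{\rho/c_1}$ does not vanish identically on $U$. Then $c_1>1$. The class $U$ imposes
no condition modulo $c_1$, so $A_{\rho/c_1}$ has mean value zero on $U$ by Proposition
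\ref{prop:fact} and Lemma \ref{lem:lambda}. It therefore takes both signs. According
to \eqref{eq:lead}, the class of $x$ modulo $M$ is not holomorphic, and $\alpha(n)$
takes both signs infinitely often on it. This contradicts (i). Hence
$U\subset\calZ(f)$.
\end{proof}

\subsection{A local condition}

\begin{proposition}
\label{prop:int}
An element $x\in\hat\Z$ is an interior point of $\calZ(f)$ if and only if
$B_\rho(x,u)=0$ for all $\rho$ and all $u\in\Z_S^\times$.
\end{proposition}

\begin{proof}
The condition is sufficient by Propositions \ref{prop:fact} and \ref{prop:unif}.
Conversely, let $B_\rho(x,u)\neq0$. By Dirichlet's theorem there are arbitrarily large
primes $p$ with $B_\rho(x,p)\neq0$. By Lemma \ref{lem:lambda}\,(i) we can change the
component $x_p$ so that $A_{\rho/p}$ becomes non-zero. The resulting points converge
to $x$ as $p\to\infty$.
\end{proof}

We consider the following condition, which only involves the primes in $S$.
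\begin{enumerate}
\item[(L)] If $x\in\Z_S$ and $B_\rho(x,1)=0$ for all $\rho$, then $B_\rho(x,u)=0$ for
all $\rho$ and all $u\in\Z_S^\times$.
\end{enumerate}

\begin{theorem}
\label{thm:local}
\begin{enumerate}
\item[(i)] If $k\in\Z$, then $\calZ(f)$ is open.
\item[(ii)] If {\rm(L)} holds, then $\calZ(f)$ is open. Condition {\rm(L)} holds if $f$
has rational coefficients.
\item[(iii)] Assume that $k\notin\Z$ and that all pole exponents of $f$ lie in one class
of $\Q^\times/\Q^{\times2}$. Then $\calZ(f)$ is open if and only if {\rm(L)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $x\in\calZ(f)$. By Lemma \ref{lem:lambda}\,(ii) we have $B_\rho(x,p)=0$ for all
$\rho$ and all primes $p\notin S$. These primes are dense in $\Z_S^\times$, so $x$ is an
interior point by Proposition \ref{prop:int}.

(ii) If $x\in\calZ(f)$, then $B_\rho(x,1)=0$ for all $\rho$. So the first assertion
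follows from Proposition \ref{prop:int}. The second follows from Lemma
\ref{lem:sym}\,(i), since every $\lambda\in\hat\Z^\times$ comes from some $\sigma$.

(iii) Assume that $\calZ(f)$ is open. Let $m$ be a pole exponent, or $m=1$ if there is
none. Let $x\in\Z_S$ satisfy the hypothesis of (L). We extend $x$ to an element of
$\hat\Z$ by choosing, for each $p\notin S$, a unit $x_p$ such that $-mx_p$ is not a
square modulo $p$. The function $A_{\rho/c_1}$ is zero unless $\rho^2\in m\Q^{\times2}$.
In the latter case it vanishes at $x$, by the hypothesis if $c_1=1$, and by Lemma
\ref{lem:lambda}\,(iii) if $c_1>1$. Thus $x\in\calZ(f)$, and Proposition \ref{prop:int}
gives the conclusion of (L).
\end{proof}

\subsection{An example of weight $1/2$}

\begin{proof}[Proof of Theorem \ref{thm:sqrt2}]
The function in the theorem is $f=g\theta$, where $g$ is a constant multiple of the
quotient $g_{(0,1/8)}/g_{(0,3/8)}$ of Siegel functions. We use the following facts from
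\cite[Chapter~2]{KL}. This quotient is invariant under $\Gamma(128)$. The function
$g_{\mathbf a}\circ\gamma$ is a constant multiple of $g_{\mathbf a\gamma}$. Finally,
$g_{(a_1,a_2)}$ has $q$-order $\frac12\mathbf B_2(\{a_1\})$, where
$\mathbf B_2(y)=y^2-y+\frac16$ and $\{\cdot\}$ is the fractional part.

Since $g$ has period $1$, it is modular for $\Gamma_1(128)$. The $q$-order of
$g\circ\gamma^{-1}$ is
\[
\frac12\mathbf B_2\Big(\Big\{\frac c8\Big\}\Big)
-\frac12\mathbf B_2\Big(\Big\{\frac{3c}8\Big\}\Big)=
\begin{cases}
\phantom{-}1/16,&\text{if $c\equiv\pm1\pmod8$,}\\
-1/16,&\text{if $c\equiv\pm3\pmod8$,}\\
\phantom{-}0,&\text{if $c$ is even,}
\end{cases}
\]
and its exponents differ by multiples of $1/8$. Hence $\calP=\{(1/16,0)\}$, we may take
$S=\{2\}$, and $h(\gamma,1/16)\neq0$ exactly if $c\equiv\pm3\pmod8$.

No power of $2$ is congruent to $\pm3$ modulo $8$, so $B_\rho(x,1)=0$ for all $\rho$ and
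$x$. On the other hand, \eqref{eq:Aexp} writes $A_{1/12}$ as a combination of the two
characters of order $3$ with non-zero coefficients. Therefore $B_{1/4}(\cdot,3)\neq0$,
and (L) fails. By Theorem \ref{thm:local}\,(iii) the set $\calZ(f)$ is not open. So
statement (i) of Theorem \ref{thm:crit} fails, and the signs are not eventually
periodic.
\end{proof}

\section{Real powers of the cubic continued fraction}
\label{sect:5}

We consider the eta quotients
\[
t=qP(q)^3=\frac{\eta(\tau)^3\eta(6\tau)^9}{\eta(2\tau)^3\eta(3\tau)^9},\qquad
w=q^{-1}E(q)=\frac{\eta(\tau)^4\eta(2\tau)^4}{\eta(3\tau)^4\eta(6\tau)^4}.
\]
By the usual formulas \cite[Theorems~1.64 and 1.65]{On} they are modular functions for
$\Gamma_0(6)$. At the cusps $\infty$, $1/3$, $1/2$, $0$ their orders in the local
parameters are $(1,-1,0,0)$ and $(-1,-1,1,1)$, respectively. A reduced fraction with
denominator $c$ is equivalent to these cusps if $\gcd(c,6)=6,3,2,1$, respectively.

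We fix the logarithms $\log t=2\pi i\tau+O(q)$ and $\log w=-2\pi i\tau+O(q)$ on $\H$.
The real powers of $t$ and $w$ are modular forms of weight $0$ with unitary characters.
For $\kappa\in\R$ we write
\[
t^\kappa=q^\kappa P(q)^{3\kappa}=\sum_{l\geq0}p_l(\kappa)q^{l+\kappa},\qquad
p_0(\kappa)=1,\quad p_1(\kappa)=-3\kappa.
\]

\subsection{An involution}

The Atkin--Lehner involution $W_2$ is represented by the integral matrices
\[
\omega=\begin{pmatrix}2a&b\\2c&2d\end{pmatrix},\qquad 2ad-bc=1,\quad 3\mid c.
\]
It interchanges $\infty$ with $1/3$, and $0$ with $1/2$. Hence $t(\tau)t(\omega\tau)$ is
a non-zero constant $t_0$, and $w(\omega\tau)/w(\tau)$ is constant as well. The latter
constant is $1$, because $\omega_0=\mat{-2}{-1}62$ has a fixed point in $\H$. We define
real numbers $\Psi(\omega)$ and $\Xi(\omega)$ by
\begin{align*}
\log t(\tau)+\log t(\omega\tau)&=\log|t_0|+2\pi i\,\Psi(\omega),\\
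\log w(\tau)-\log w(\omega\tau)&=2\pi i\,\Xi(\omega).
\end{align*}

\begin{lemma}
\label{lem:inv}
We have $\Psi(\omega_0)=-1/2$, and $\Psi(\omega)\in\frac12+\Z$ for all $\omega$. If
$\omega'=\mat{2d}b{2c}{2a}$, then
\[
\Psi(\omega')=-\Psi(\omega),\qquad \Xi(\omega')=\Xi(\omega).
\]
\end{lemma}

\begin{proof}
At the cusps $0$ and $-1/2=\omega_0(0)$ the function $t$ is finite and non-zero, so
$\log t$ is holomorphic in the local parameter. Its imaginary part is $0$ on the line
$\Re(\tau)=0$, and $-\pi$ on the line $\Re(\tau)=-1/2$. Letting $\tau\to0$ vertically, we
get $\Psi(\omega_0)=-1/2$. In particular $t_0<0$, which gives the second assertion.

Replacing $\tau$ by $\omega^{-1}\tau$ shows that $\Psi(\omega^{-1})=\Psi(\omega)$ and
$\Xi(\omega^{-1})=-\Xi(\omega)$, where matrices are taken up to scalars. The reflection
$\iota(\tau)=-\bar\tau$ takes $\log t$ and $\log w$ to their complex conjugates. So both
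$\Psi$ and $\Xi$ change sign under $\omega\mapsto\iota\omega\iota$. Finally,
$\omega'=\iota\omega^{-1}\iota$.
\end{proof}

Let $c>0$ with $c\equiv3\pmod6$. Every $d$ prime to $c$ occurs in some $\omega$. The
matrix $\gamma=\mat{2a}bcd$ then lies in $\SL_2(\Z)$ and satisfies
$\gamma\tau=2\omega\tau$. We use these matrices to compute the sums \eqref{eq:K}.

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $0\leq s\leq1/2$ and $f=t^{1/2}w^s=q^{1/2-s}P^{3/2}E^s$.

1. The only cusp at which $f$ has a pole is $1/3$. We have
\[
f(\tau)=|t_0|^{1/2}\,e\big(\tfrac12\Psi(\omega)+s\,\Xi(\omega)\big)\,
t(\omega\tau)^{-1/2}w(\omega\tau)^s.
\]
As $t^{-1/2}w^s=q^{-1/2-s}(1+O(q))$, the only pole exponent is $m=\frac12(\frac12+s)$.
The sum $K_m(n,c)$ vanishes unless $c\equiv3\pmod6$, and then
\begin{equation}
\label{eq:Ks}
K_m(n,c)=|t_0|^{1/2}\sum_{d\in(\Z/c\Z)^\times}
e\Big(\frac{\Psi(\omega)}2+s\,\Xi(\omega)
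+\frac{(n+\frac12-s)d-(\frac12+s)a}{c}\Big).
\end{equation}
Since $2ad\equiv1\pmod c$, the map $\omega\mapsto\omega'$ permutes the classes $d$ modulo
$c$. For $n=-1$ the last fraction in \eqref{eq:Ks} is symmetric in $a$ and $d$. By Lemma
\ref{lem:inv}, the map fixes $\Xi(\omega)$ and replaces $e(\Psi(\omega)/2)=\pm i$ by its
negative. Hence $K_m(-1,c)=-K_m(-1,c)$ for every $c$, that is,
\[
-1\in\calZ(f).
\]

2. Let $s=0$. We write $P=1-qP_1$ with $P_1\in1+q\Z[[q]]$. Then
\[
P^{3/2}=\sum_{l\geq0}\binom{3/2}{l}(-q)^lP_1^l.
\]
The $2$-adic order of the binomial coefficient is $-l-\ord_2(l!)$, which is strictly
decreasing in $l$. So $\ord_2\alpha(n)=-n-\ord_2(n!)$, and no coefficient $\alpha(n)$
with $n\geq0$ vanishes. The character of $t^{1/2}$ has order $2$. By Lemma \ref{lem:hol},
no residue class is contained in $\calZ(f)$.

3. Thus for each $M$ there are $n\equiv-1\pmod M$ and $c$ such that \eqref{eq:Ks} is
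non-zero at $s=0$. As a function of $s$, this sum is entire, so it has only finitely many
zeros in $[0,1/2]$. We discard these zeros for all $M$. For the remaining $s$, every class
$-1+M\hat\Z$ meets $\calZ(f)$ without being contained in it. The theorem now follows from
Lemma \ref{lem:both}.
\end{proof}

\begin{remark}
Some values of $s$ must be excluded. For $s=1/8$ we get the eta quotient
\[
\frac{\eta(\tau)^2\eta(6\tau)^4}{\eta(2\tau)\eta(3\tau)^5}
=\frac{\eta(6\tau)^4}{\eta(3\tau)^5}\sum_{r\in\Z}(-1)^rq^{r^2}.
\]
Its coefficients $\alpha(n)$ vanish for all $n\equiv-1\pmod3$. So for this form on a
congruence subgroup the common zero at $-1$ spreads to a whole residue class, in
agreement with Theorem \ref{thm:local}.
\end{remark}

\subsection{The remaining exponents}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The case $\delta=0$ is trivial, and the case $\delta=3/2$ is contained in Theorem
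\ref{thm:family}. Put $\kappa=\delta/3$ and $f=t^\kappa$. By Lemma \ref{lem:open} it
suffices to show that $\calZ(f)$ is empty for $\kappa\neq0,1/2$.

1. Let $\kappa>0$. Then $f(\tau)=|t_0|^\kappa e(\kappa\Psi(\omega))t(\omega\tau)^{-\kappa}$.
Only moduli $c\equiv3\pmod6$ contribute, and the pole exponents are among the numbers
$m_l=(\kappa-l)/2$ with $0\leq l<\kappa$. For $c=3$ we use $\omega_0$ and
$\iota\omega_0\iota$, and we find
\begin{equation}
\label{eq:c3}
K_{m_l}(n,3)=2|t_0|^\kappa p_l(-\kappa)\cos\frac{\pi(2n-2l+\kappa)}{3}.
\end{equation}
For $l=0$ this is the function $A_\varrho$ with the largest $\varrho$. It has no zeros
unless $\kappa\in\frac12+\Z$. In the latter case $\kappa\geq3/2$, so we may also take
$l=1$. Since $m_0/9^2<m_1/3^2$, no other term has the same $\varrho$. The two functions
\eqref{eq:c3} with $l=0,1$ have no common zero.

2. Let $\kappa<0$. We define a homomorphism $\Phi:\Gamma_0(6)\to\Z$ by
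$\log t(\gamma\tau)=\log t(\tau)+2\pi i\Phi(\gamma)$. On the positive generator of the
stabilizer of a cusp, $\Phi$ is equal to the order of $t$. Only moduli $c\equiv0\pmod6$
contribute, the pole exponents are among the numbers $m_l=-\kappa-l$ with
$0\leq l<-\kappa$, and
\[
K_{m_l}(n,c)=p_l(\kappa)\sum_{d\in(\Z/c\Z)^\times}
e\Big(-\kappa\Phi(\gamma)+\frac{(n+\kappa)d+(\kappa+l)a}{c}\Big).
\]
Conjugation by $\iota$ shows that the terms for $d$ and $-d$ are complex conjugate. The
matrix $\mat1061$ fixes the cusp $0$, so $\Phi$ vanishes on it. Hence
\begin{equation}
\label{eq:c6}
K_{m_l}(n,6)=2p_l(\kappa)\cos\frac{\pi(n+l+2\kappa)}{3}.
\end{equation}
For $l=0$ this is again the leading function, and it has no zeros unless
$\kappa\in\frac14+\frac12\Z$. We now assume that this is the case.

2.1. Let $\kappa\leq-5/4$. Then we may also take $l=1$. Another term with the same
$\varrho$ would have $l=0$ and $c=6r$ with $r\geq2$ and $-\kappa=r^2/(r^2-1)\leq4/3$. This
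forces $\kappa=-5/4$ and $r^2=5$, which is impossible. The two functions \eqref{eq:c6} with
$l=0,1$ have no common zero.

2.2. Let $\kappa\in\{-1/4,-3/4\}$. Then $m_0$ is the only pole exponent, and we use the
modulus $c=18$. The positive generator of the stabilizer of $1/3$ is
$\pm\mat5{-2}{18}{-7}$. So $\Phi$ takes the values $0$, $-1$, $1$ on
\[
\begin{pmatrix}1&0\\18&1\end{pmatrix},\qquad
\begin{pmatrix}5&-2\\18&-7\end{pmatrix},\qquad
\begin{pmatrix}7&-2\\18&-5\end{pmatrix}.
\]
These matrices cover all $d\in(\Z/18\Z)^\times$ up to sign, and we obtain
\begin{align*}
K_{m_0}(n,18)&=2\cos\frac{\pi(n+2\kappa)}9+2\cos\frac{\pi(16\kappa-7n)}9
+2\cos\frac{\pi(16\kappa+5n)}9\\
&=2\cos\frac{\pi(n+2\kappa)}9+4\cos\frac{2\pi n}3\,\cos\frac{\pi(n-16\kappa)}9.
\end{align*}
If $\kappa=-1/4$, then \eqref{eq:c6} only vanishes for $n\equiv2\pmod3$. For such $n$ we
have
\[
K_{m_0}(n,18)=2\cos\frac{\pi(n-\frac12)}9-2\cos\frac{\pi(n+4)}9\neq0,
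\]
since $n-\frac12\not\equiv\pm(n+4)\pmod{18}$. If $\kappa=-3/4$, then \eqref{eq:c6} only
vanishes for $n=3r$. For such $n$ we have
\[
K_{m_0}(n,18)=2\cos\frac{\pi(2r-1)}6+4\cos\frac{\pi(r+4)}3\neq0,
\]
since the first term has absolute value at most $\sqrt3$ and the second at least $2$. So
$\calZ(f)$ is empty in all cases.
\end{proof}

\end{document}
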